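\documentclass{ws-ijmpa}
\usepackage[super]{cite}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\begin{document}

\title{Exact gauge dependence and existence of the $S$-matrix in external field QED in expanding de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We study a Dirac field in an inhomogeneous external potential in the expanding de Sitter space, without expanding in the charge. For a large class of potentials we prove that the $S$-matrix exists in the Bunch-Davies Fock space if and only if the vector potential vanishes at future infinity and the electric field is square integrable over spacetime. If the first condition fails, the particle number diverges linearly with the momentum cutoff, with a coefficient which we obtain exactly. The known gauge dependence of the first order amplitudes therefore survives resummation, and no gauge gives a finite result when a magnetic field persists on the boundary. We construct out states for which all transition probabilities are gauge invariant, and show that the corresponding $S$-matrix exists precisely when the electric field is square integrable. We also show that no photon propagator vanishes at future infinity.
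\end{abstract}

\section*{1. Introduction}

A particle in the expanding de Sitter (dS) space covers only a finite comoving distance during its infinite future. It need not leave the region occupied by an external field, so that a basic assumption of scattering theory is lost. QED amplitudes can nevertheless be defined by using the Bunch-Davies (BD) modes for both the initial and the final particles, and several processes have been calculated in this way.\cite{cc,cr,cb}

Nicolaevici\cite{nic} found that these amplitudes are gauge dependent at first order. He proposed to admit only potentials which vanish at future infinity, and asked whether the problem could be removed by resummation or by a preferred gauge. Nicolaevici and Farkas\cite{nf} expressed the first order gauge variation as a surface integral at future infinity. Crucean and B\u aloi\cite{reply} replied that the theory should be defined in the Coulomb gauge. As far as we know, the discussion has remained at first order, and it has not been decided when the amplitudes belong to a unitary $S$-matrix.

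Much more is known in flat space. Schwinger\cite{schw} treated to all orders fields with a finite spacetime integral of the energy density. Ruijsenaars\cite{ruij} showed that the evolution at finite times can be implemented in the free Fock space only for a vanishing vector potential. Fock spaces which vary with the potential were then studied by Fierz and Scharf,\cite{fs} Langmann and Mickelsson,\cite{lm} and Deckert, D\"urr, Merkl and Schottenloher.\cite{ddms} We take our framework from these works. Their theorems do not apply here, since in conformal time the mass has a nonintegrable singularity on the final surface, and it affects the modes at arbitrarily large momenta. We will also allow the electric field to be singular on this surface.

Our results hold for any charge $e\neq0$ and mass $m\geq0$, and for all potentials in the class defined in Sec.~2. Let $H$ be the expansion parameter and $k=m/H$. In conformal coordinates, let $\mathbf E$ be the electric field and $\mathbf a(\mathbf x)$ the vector potential at future infinity. We prove the following.

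(I) The number of BD particles and antiparticles created with momenta below $K$ obeys
\begin{equation}
\lim_{K\to\infty}\frac{N(K)}{K}=\kappa e^2\int d^3x\,\mathbf a^2,\qquad
\kappa=\frac{1+2k^2}{3\pi^2\cosh^2\pi k},
\label{rate}
\end{equation}
with no higher order corrections. A gauge transformation leaves the final state unchanged if and only if the gauge function is constant at future infinity.

(II) The $S$-matrix exists in the BD Fock space if and only if $\mathbf a=0$ and
\begin{equation}
\int d\eta\,d^3x\,\mathbf E^2<\infty .
\label{action}
\end{equation}

(III) There is an explicit $out$ vacuum, depending only on $\mathbf a$, for which the $S$-matrix exists if and only if Eq.~(\ref{action}) holds. All its transition probabilities are gauge invariant, with no vanishing condition at future infinity.

In Sec.~2 we define the exact amplitudes, and in Sec.~3 we find their gauge transformation law. Section~4 determines the final state at large momenta and proves (I). In Sec.~5 we prove (II) and (III). Section~6 contains the conclusions and the statement about the photon propagator. Two estimates are derived in the appendices.

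\section*{2. The exact amplitudes}

We write the metric as $ds^2=(H\tau)^{-2}(d\eta^2-d\mathbf x^2)$, with $\tau=-\eta=H^{-1}e^{-Ht}$. In the Cartesian tetrad, the rescaled field $\chi=(H\tau)^{-3/2}\psi$ obeys
\begin{equation}
i\partial_\eta\chi=(h_0+V)\chi,\qquad
h_0=\bm\alpha\cdot\mathbf p+\frac k\tau\,\beta,\qquad
V=e(A_0+\bm\alpha\cdot\mathbf A),
\label{dirac}
\end{equation}
where $\mathbf A=(A_1,A_2,A_3)$ are the covariant components. The electric field is $\mathbf E=\partial_\eta\mathbf A-\nabla A_0$.

For a vector field, $\|\cdot\|$ denotes the Sobolev norm of $W^{2,2}(\mathbb R^3)$, which also controls the supremum. For a scalar we put $\|\Lambda\|_*=\sup|\Lambda|+\|\nabla\Lambda\|$. We consider real potentials which vanish for $\eta\leq-T$, for some $T>0$. In these norms, $A_0$ is assumed continuous and $\mathbf A$, $\mathbf E$ continuously differentiable for $\eta<0$, with
\begin{equation}
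\int_{-T}^0d\eta\,\big(\|A_0\|_*+\mu\big)<\infty,\qquad
\mu(\eta)=\|\mathbf E\|+\tau\|\partial_\eta\mathbf E\| .
\label{class}
\end{equation}
The limit $\mathbf a=\lim_{\eta\to0}\mathbf A$ then exists. No symmetry or smallness is required. For example, $\mathbf A$ may equal $\mathbf a+\tau^\gamma\mathbf b$ near $\eta=0$, with any $\gamma>0$. The gauge functions $\Lambda$ are those for which $\Lambda=0$ at early times and $\partial_\mu\Lambda$ is in this class. They have a limit $\lambda(\mathbf x)$ at $\eta=0$. Constants $C$ may depend on $e$, $k$ and the potential, but not on $\eta$ or the momentum.

Let $U_A(\eta',\eta)$ be the unitary propagator of Eq.~(\ref{dirac}). The data of a solution at future infinity are given by the strong limit
\begin{equation}
\Omega_A(\eta)=\lim_{\eta'\to0}\tau'^{\,-ik\beta}\,U_A(\eta',\eta).
\label{omega}
\end{equation}
For $A=0$, the factor $\tau^{-ik\beta}$ removes the mass term and leaves a Hamiltonian of norm $p$ at each momentum. Hence the limit exists, and is a unitary matrix $\Omega_0(\eta,\mathbf p)$. In general $\Omega_A(\eta)=\mathrm T\exp(-i\int_\eta^0\Omega_0V\Omega_0^\dagger\,d\eta')\,\Omega_0(\eta)$, and the series converges in operator norm because $\|V\|_\op$ is integrable. Duhamel's formula gives
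\begin{equation}
\|\Omega_A-\Omega_{A'}\|_\op\leq\int_\eta^0d\eta'\,\|V-V'\|_\op,\qquad
|\Omega_0(\eta,\mathbf p+\mathbf q)-\Omega_0(\eta,\mathbf p)|\leq\tau q .
\label{duh}
\end{equation}

We label the free solutions by their data at future infinity. The one-particle scattering operator is then
\begin{equation}
S_A=\Omega_A(-T)\Omega_0(-T)^\dagger
=\mathrm T\exp\Big(-i\int_{-T}^0d\eta\,\Omega_0V\Omega_0^\dagger\Big).
\end{equation}
Its first order matrix elements between BD modes are the amplitudes of Ref.~\citen{nic}. By Eq.~(\ref{duh}), an adiabatic decoupling of the interaction leads to the same $S_A$.

To describe the BD modes, put $\nu_\pm=\frac12\pm ik$ and
\begin{equation}
f(z)=\frac{\sqrt{\pi z}}2\,e^{\pi k/2}H^{(1)}_{\nu_-}(z),\qquad
g(z)=\frac{\sqrt{\pi z}}2\,e^{-\pi k/2}H^{(1)}_{\nu_+}(z).
\end{equation}
These satisfy $-if'=g+kf/z$, $-ig'=f-kg/z$ and $|f|^2+|g|^2=1$. In the Dirac representation $\bm\alpha=\rho_1\otimes\bm\sigma$ and $\beta=\rho_3\otimes1$, where the $\rho_i$ are a second set of Pauli matrices. Let $\mathbf n=\mathbf p/p$, and let $\xi_\epsilon$ be unit spinors with $(\bm\sigma\cdot\mathbf n)\xi_\epsilon=\epsilon\xi_\epsilon$, $\epsilon=\pm1$. The positive and negative frequency modes proportional to $e^{i\mathbf p\cdot\mathbf x}$ are
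\begin{equation}
u_\epsilon=\begin{pmatrix}f\\ \epsilon g\end{pmatrix}\otimes\xi_\epsilon,\qquad
v_\epsilon=\begin{pmatrix}-\epsilon g^*\\ f^*\end{pmatrix}\otimes\xi_\epsilon,\qquad z=p\tau .
\label{modes}
\end{equation}

For real $z\neq0$, let $\mathcal P(z)$ be the $2\times2$ projector on the vector $(f(|z|),\,\mathrm{sgn}z\;g(|z|))$. It obeys
\begin{equation}
|z^n\mathcal P^{(n)}(z)|\leq C_n,\qquad
|z\mathcal P'(z)|+\Big|\mathcal P(z)-\frac{1+\rho_1\mathrm{sgn}z}2\Big|\leq\frac C{1+|z|}.
\label{symb}
\end{equation}
For $|z|\leq1$ this follows from $z\mathcal P'=i[z\rho_1+k\rho_3,\mathcal P]$. For $|z|\geq1$ it follows from the asymptotic series of the Hankel functions, since the factors $e^{i|z|}$ cancel in $\mathcal P$. From $H^{(1)}_\nu(z)\sim-\frac i\pi\Gamma(\nu)(z/2)^{-\nu}$ at small $z$ we find
\begin{equation}
\mathcal B(s)\equiv\lim_{\tau\to0}\tau^{-ik\rho_3}\mathcal P(\tau s)\tau^{ik\rho_3}
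=\begin{pmatrix}
\frac{e^{\pi k}}{2\cosh\pi k}& c\,\mathrm{sgn}s\,|\frac s2|^{2ik}\\[3pt]
c^*\,\mathrm{sgn}s\,|\frac s2|^{-2ik}&\frac{e^{-\pi k}}{2\cosh\pi k}
\end{pmatrix},
\label{bdry}
\end{equation}
where $c=\Gamma(\nu_-)^2/2\pi$ and $|c|=1/(2\cosh\pi k)$. We set $\mathcal P(0)=\mathcal B(0)=\mathrm{diag}(1,0)$.

The same functions solve the Dirac equation in any static potential $A_0=0$, $\mathbf A=\mathbf b(\mathbf x)$. Indeed, the Hamiltonian is then $\rho_1\otimes d_{\mathbf b}+k\rho_3/\tau$, with the time independent self-adjoint operator $d_{\mathbf b}=\bm\sigma\cdot(\mathbf p+e\mathbf b)$. We define
\begin{equation}
P_{\mathbf b}(\eta)=\mathcal P(\tau d_{\mathbf b}),\qquad
\Pi_{\mathbf b}=\mathcal B(d_{\mathbf b}).
\label{furry}
\end{equation}
By the spectral theorem, the static evolution carries $P_{\mathbf b}(\eta)$ into $P_{\mathbf b}(\eta')$, and the map (\ref{omega}) carries it into $\Pi_{\mathbf b}$. This remains true if both are multiplied by a bounded scalar function of $d_{\mathbf b}$. The construction is a dS version of the Furry picture;\cite{furry} for the modes in a uniform magnetic field see e.g. Ref.~\citen{fny}.

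The BD vacuum corresponds to the positive frequency projector $\Pi_0$, and the state into which it evolves corresponds to
\begin{equation}
Q_A=S_A\Pi_0S_A^\dagger .
\end{equation}
The occupation numbers of final particles and antiparticles are given by $\Pi_0(1-Q_A)\Pi_0$ and $(1-\Pi_0)Q_A(1-\Pi_0)$. The sum of these operators is $(Q_A-\Pi_0)^2$. Thus
\begin{equation}
N(K)=\|(Q_A-\Pi_0)1_K\|_\HS^2,
\end{equation}
where $1_K$ projects on $p\leq K$ and HS stands for Hilbert-Schmidt.

We will use the theorem of Shale and Stinespring:\cite{ss,ddms} a one-particle unitary $S$ is implemented by a unitary map between the Fock spaces of two projectors $\Pi$ and $\Pi'$ if and only if $S\Pi S^\dagger-\Pi'$ is HS. The implementing map is unique up to a phase. This is what we mean by the existence of the $S$-matrix.

We write $X\doteq Y$ when $X-Y$ is HS. For a matrix function $M(\mathbf x,\mathbf p)$, we denote by $\Op(M)$ the operator with $\mathbf x$ ordered to the left of $\mathbf p$, so that
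\begin{equation}
\|\Op(M)1_K\|^2_\HS=\int d^3x\int_{p\leq K}\frac{d^3p}{(2\pi)^3}\,\tr M^\dagger M .
\label{hs}
\end{equation}
From now on $\partial_j$ means $\partial/\partial p_j$.

\section*{3. Gauge dependence to all orders}

Under $A_\mu\to A_\mu+\partial_\mu\Lambda$ the propagator becomes $e^{-ie\Lambda(\eta')}U_A(\eta',\eta)e^{ie\Lambda(\eta)}$. The gauge factor commutes with $\tau'^{\,-ik\beta}$, so Eq.~(\ref{omega}) gives
\begin{equation}
S_{A+\partial\Lambda}=e^{-ie\lambda}S_A,\qquad
Q_{A+\partial\Lambda}=e^{-ie\lambda}Q_A\,e^{ie\lambda}.
\label{law}
\end{equation}
The first order variation $-ie\lambda$ is the surface term of Ref.~\citen{nf}. Since $d_{\mathbf b+\nabla\lambda}=e^{-ie\lambda}d_{\mathbf b}e^{ie\lambda}$, we also have
\begin{equation}
\Pi_{\mathbf b+\nabla\lambda}=e^{-ie\lambda}\,\Pi_{\mathbf b}\,e^{ie\lambda},
\label{cov}
\end{equation}
and likewise for $P_{\mathbf b}(\eta)$.

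The size of the effect can be read from Eq.~(\ref{bdry}). The upper right block of $\Pi_0(\mathbf p)$ is $c\,(p/2)^{2ik}\bm\sigma\cdot\mathbf n$, and the diagonal blocks are constant. Hence
\begin{equation}
\tr[\Pi_0(\mathbf p')-\Pi_0(\mathbf p)]^2
=\frac{2}{\cosh^2\pi k}\Big[1-\mathbf n\cdot\mathbf n'\,\cos\Big(2k\ln\frac{p'}p\Big)\Big].
\label{shift}
\end{equation}
The constant potentials of Ref.~\citen{nic} lie outside our class, but their gauge function $\lambda=\mathbf a\cdot\mathbf x$ simply shifts the momentum. With $\mathbf p'=\mathbf p+e\mathbf a$, Eq.~(\ref{shift}) is the exact phase space density of the quanta which this transformation produces from the vacuum.

Expanding Eq.~(\ref{shift}) to second order gives
\[
\tr(b_j\partial_j\Pi_0)^2=\frac{b_\perp^2+4k^2b_\parallel^2}{p^2\cosh^2\pi k},
\]
where the components are taken relative to $\mathbf n$. The angular average of the numerator is $\frac23(1+2k^2)\mathbf b^2$. With $\kappa$ as in Eq.~(\ref{rate}), we obtain
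\begin{equation}
\|\Op(b_j\partial_j\Pi_0)1_K\|_\HS^2=\kappa K\int d^3x\,\mathbf b^2 .
\label{linear}
\end{equation}

For inhomogeneous potentials we need the following two estimates, which are proved in Appendix A. Let $\Phi$ be a bounded function on the real line, smooth away from zero, with $|s^n\Phi^{(n)}(s)|\leq C_0$ for $0\leq n\leq4$. Then
\begin{equation}
R(\mathbf b)\equiv\Phi(d_{\mathbf b})-\Phi(d_0)
-e\,\Op\big(b_j\,\partial_j\Phi(\bm\sigma\cdot\mathbf p)\big)\doteq0 .
\label{est1}
\end{equation}
If in addition $\Phi$ vanishes on $[-1,1]$, then
\begin{equation}
\|R(\mathbf b)-R(\mathbf b')\|_\HS+\|\Phi(d_{\mathbf b})-\Phi(d_{\mathbf b'})\|_\op
\leq C\|\mathbf b-\mathbf b'\|,
\label{est2}
\end{equation}
where $C$ depends only on $e$, $C_0$ and a bound on $\|\mathbf b\|$, $\|\mathbf b'\|$. Applying Eq.~(\ref{est1}) to the entries of $\mathcal B$ gives
\begin{equation}
\Pi_{\mathbf a}\doteq\Pi_0+e\,\Op(a_j\partial_j\Pi_0).
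\label{static}
\end{equation}

\section*{4. The final state at large momenta}

We now show that the exact final state satisfies
\begin{equation}
Q_A\doteq\Pi_{\mathbf a}-\Op(M),\qquad
M(\mathbf x,\mathbf p)=e\int_{-T}^0d\eta\,E_j(\eta,\mathbf x)\,
\big[\Omega_0\,(\partial_jP_0)\,\Omega_0^\dagger\big](\eta,\mathbf p).
\label{main}
\end{equation}
Note that $M$ is gauge invariant and linear in the field. The proof first compares the true evolution with the instantaneous static one, and then replaces the true evolution by the free one.

We pass to the temporal gauge with $\Lambda(\eta)=\int_\eta^0A_0\,d\eta'$. This function vanishes at $\eta=0$ rather than in the past. The new vector potential $\mathbf b(\eta)$ is bounded in norm and obeys
\[
\partial_\eta\mathbf b=\mathbf E,\qquad \mathbf b(0)=\mathbf a,\qquad \mathbf b(-T)=\nabla\Lambda(-T).
\]
In this section $V=e\bm\alpha\cdot\mathbf b$, and $\Omega=\Omega_Ae^{ie\Lambda}$ is the corresponding map (\ref{omega}). By gauge covariance,
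\begin{equation}
Q_A=\Omega(-T)\,P_{\mathbf b(-T)}(-T)\,\Omega(-T)^\dagger .
\label{start}
\end{equation}
We use below the relation $\partial_\eta(\Omega X\Omega^\dagger)=\Omega(\partial_\eta X+i[h_0+V,X])\Omega^\dagger$. It is understood between solutions in $W^{1,2}$, a space which the evolution preserves. Integrals of operators are weak integrals.

The function $\mathcal P$ is singular at zero, where $d_{\mathbf b}$ may have eigenvalues, so we treat this part of the spectrum separately. Let $\theta(s)$ be smooth, equal to one for $|s|\leq1$ and to zero for $|s|\geq2$. Put
\[
G_\eta(s)=(1-\theta(s))\,\mathcal P(\tau s),\qquad L_\eta(s)=\theta(s)\,\mathcal P(\tau s),
\]
and let $G_0$, $L_0$ be the same expressions with $\mathcal B(s)$ in place of $\mathcal P(\tau s)$. By Eqs.~(\ref{symb}) and (\ref{bdry}), all these functions satisfy the hypothesis on $\Phi$ with one constant $C_0$, independent of $\eta$.

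Consider first $X(\eta)=\Omega\,G_\eta(d_{\mathbf b(\eta)})\,\Omega^\dagger$. Divide $[-T,\eta]$ by points $\eta_l$ with spacing $\delta$, and put $\mathbf b_l=\mathbf b(\eta_l)$ and $I_l=\int_{\eta_{l-1}}^{\eta_l}\|\mathbf E\|\,d\eta'$. On the $l$th interval, the true propagator differs from that of the static potential $\mathbf b_{l-1}$ by at most $C\delta I_l$ in operator norm. The static propagator carries $G_{\eta_{l-1}}(d_{\mathbf b_{l-1}})$ into $G_{\eta_l}(d_{\mathbf b_{l-1}})$. Up to an error of norm $C\delta I_l$, therefore,
\[
X(\eta_l)-X(\eta_{l-1})=\Omega(\eta_l)\big[G_{\eta_l}(d_{\mathbf b_l})-G_{\eta_l}(d_{\mathbf b_{l-1}})\big]\Omega(\eta_l)^\dagger .
\]
By Eq.~(\ref{est2}), the bracket is $e\,\Op((\mathbf b_l-\mathbf b_{l-1})_j\,\partial_jG_{\eta_l}(\bm\sigma\cdot\mathbf p))$ plus an operator of HS norm at most $CI_l$. We sum over $l$ and let $\delta\to0$. A bound on the HS norm is preserved in weak limits, so
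\begin{equation}
\Big\|X(\eta)-X(-T)-e\int_{-T}^\eta d\eta'\,\Omega\,\Op(E_j\partial_jG_{\eta'})\,\Omega^\dagger\Big\|_\HS
\leq C\int_{-T}^0d\eta'\,\|\mathbf E\| .
\label{high}
\end{equation}
As $\eta\to0$, comparison with the static potential $\mathbf a$ through Eqs.~(\ref{duh}) and (\ref{est2}) shows that $X(\eta)\to G_0(d_{\mathbf a})$ in norm. The integral also converges, because $|\partial_jG_\eta|\leq C/p$ and $\|\Op(E_j/p)\|_\op\leq C\|\mathbf E\|$. The last bound follows from Eq.~(\ref{hs}) for $p\leq1$ and from the supremum of $\mathbf E$ for $p>1$.

For the remaining part, $\partial_jL_\eta(\bm\sigma\cdot\mathbf p)$ is bounded by $C/p$ and vanishes for $p>2$. It is thus square integrable, uniformly in $\eta$. Equation (\ref{est1}) gives $L_\eta(d_{\mathbf b})\doteq L_\eta(d_0)$, including at $\eta=0$. Moreover,
\[
\partial_\eta\big(\Omega L_\eta(d_0)\Omega^\dagger\big)=i\,\Omega\,[V,L_\eta(d_0)]\,\Omega^\dagger
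\]
has a bounded HS norm by Eq.~(\ref{hs}), and $\Omega L_\eta(d_0)\Omega^\dagger\to L_0(d_0)$ by Eq.~(\ref{duh}). Hence the $L$ part of Eq.~(\ref{start}) differs from $L_0(d_{\mathbf a})$ by a HS operator. Adding $\partial_jL_\eta$ to $\partial_jG_\eta$ in Eq.~(\ref{high}) also changes the integral by a HS operator. Altogether,
\begin{equation}
\Pi_{\mathbf a}-Q_A\doteq e\int_{-T}^0d\eta\;\Omega\,\Op(E_j\partial_jP_0)\,\Omega^\dagger .
\label{mid}
\end{equation}

The integrand decreases only as $1/p$, which is not square integrable. We improve it by an integration by parts, as is usual in adiabatic theory and in the flat space problem.\cite{ruij,ddms} Here the integration by parts must be switched off for $p\tau\ll1$, because of the singular mass term. Let
\[
P_\infty=\frac{1+\bm\alpha\cdot\mathbf n}2,\qquad
Y_j=\frac1{2i}(\bm\alpha\cdot\mathbf n)\,\partial_jP_\infty,\qquad
Z_j=\frac{\tau}{1+p\tau}\,Y_j .
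\]
Since $\partial_jP_\infty$ anticommutes with $\bm\alpha\cdot\mathbf n$, we have $i[\bm\alpha\cdot\mathbf p,Y_j]=p\,\partial_jP_\infty$. It follows that
\[
\partial_jP_0-\partial_\eta Z_j-i[h_0,Z_j]
=\partial_j(P_0-P_\infty)+\frac{\partial_jP_\infty-ik[\beta,Y_j]}{1+p\tau}+\frac{Y_j}{(1+p\tau)^2}.
\]
By Eq.~(\ref{symb}), each term on the right is bounded by $C/[p(1+p\tau)]$. With $Z=E_jZ_j$ we thus have, as an identity between matrix functions,
\begin{equation}
E_j\partial_jP_0=\partial_\eta Z+i[h_0,Z]+D,\qquad
\|D(\eta,\cdot,\mathbf p)\|\leq\frac{C\mu(\eta)}{p\,(1+p\tau)} .
\label{parts}
\end{equation}
The bound is now square integrable:
\begin{equation}
\int\frac{d^3p}{p^2(1+p\tau)^2}=\frac{4\pi}\tau .
\label{weight}
\end{equation}

The integration by parts produces no boundary terms. At $\eta=-T$ we have $\mathbf E=0$. At $\eta=0$ the field $\tau\mathbf E$ has a limit, since its derivative is integrable, and the limit is zero, since $\|\mathbf E\|$ is integrable. Thus $Z\to0$ and $\|\Op(Z)\|_\op\leq C\tau\|\mathbf E\|\to0$. In particular,
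\begin{equation}
M=e\int_{-T}^0d\eta\;\Omega_0D\,\Omega_0^\dagger .
\label{MD}
\end{equation}
For the operators, we have
\[
i[h_0+V,\Op(Z)]=\Op(i[h_0,Z])+\Op\big((\bm\alpha\cdot\nabla E_j)Z_j\big)+i[V,\Op(Z)].
\]
By Eq.~(\ref{weight}), the last two terms have HS norm at most $C\tau^{1/2}\|\mathbf E\|$, which is integrable. Equation (\ref{mid}) becomes
\[
\Pi_{\mathbf a}-Q_A\doteq e\int_{-T}^0d\eta\;\Omega\,\Op(D)\,\Omega^\dagger .
\]

We now use both bounds (\ref{duh}). Since $\|\Omega-\Omega_0\|_\op\leq C\tau$, replacing $\Omega$ by $\Omega_0$ changes the integrand by at most $C\tau\|\Op(D)\|_\HS\leq C\tau^{1/2}\mu$ in HS norm. Next, the momentum space kernel of $\Omega_0\Op(D)\Omega_0^\dagger$ is proportional to
\[
\Omega_0(\mathbf p+\mathbf q)\,\hat D(\mathbf q,\mathbf p)\,\Omega_0(\mathbf p)^\dagger,
\]
where the hat is the unitary Fourier transform in $\mathbf x$. Replacing $\mathbf p+\mathbf q$ by $\mathbf p$ gives $\Op(\Omega_0D\Omega_0^\dagger)$, with an error of HS norm at most $\tau\|\Op(\nabla D)\|_\HS\leq C\tau^{1/2}\mu$. Both errors are integrable. Together with Eq.~(\ref{MD}), this proves Eq.~(\ref{main}).

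Statement (I) follows quickly. By Eqs.~(\ref{parts}) and (\ref{MD}),
\[
p\,\|M(\cdot,\mathbf p)\|\leq C\int_{-T}^0d\eta\,\frac{\mu(\eta)}{1+p\tau}.
\]
The right side is bounded, and tends to zero as $p\to\infty$ by dominated convergence. Hence $\|\Op(M)1_K\|_\HS^2=o(K)$. Combining Eqs.~(\ref{linear}), (\ref{static}) and (\ref{main}), we obtain for any two potentials
\begin{equation}
\lim_{K\to\infty}\frac1K\,\|(Q_A-Q_{A'})1_K\|^2_\HS=\kappa e^2\int d^3x\,(\mathbf a-\mathbf a')^2 .
\label{two}
\end{equation}
For $A'=0$ this is Eq.~(\ref{rate}). For $A'=A+\partial\Lambda$ the integrand is $(\nabla\lambda)^2$. A constant $\lambda$ leaves $Q_A$ unchanged by Eq.~(\ref{law}), while any other $\lambda$ moves the final state into an inequivalent Fock representation. The gauge dependence is therefore not an artifact of perturbation theory.

\section*{5. Finite and gauge invariant amplitudes}

By Eq.~(\ref{two}), a fixed $out$ projector can give a finite particle number for at most one boundary potential. The $out$ vacuum must therefore depend on $\mathbf a$. We choose the vacuum defined by $\Pi_{\mathbf a}$ in Eq.~(\ref{furry}), which is the BD vacuum when $\mathbf a=0$. By Eq.~(\ref{main}), the corresponding $S$-matrix exists if and only if $\Op(M)$ is HS.

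To evaluate this condition, we use the time independent orthonormal basis $\Omega_0u_\epsilon$, $\Omega_0v_\epsilon$. The Hermitian matrix $\partial_jP_0$ only connects $u$ with $v$, and $v^\dagger(\partial_jP_0)u=v^\dagger\partial_ju$. From Eq.~(\ref{modes}) and $\xi^\dagger_{-\epsilon}\partial_j\xi_\epsilon=\epsilon\,\xi^\dagger_{-\epsilon}\sigma_j\xi_\epsilon/2p$ we find
\begin{equation}
v_\epsilon^\dagger\partial_ju_\epsilon=\frac{\epsilon n_j}p\,J_\parallel(p\tau),\qquad
v_{-\epsilon}^\dagger\partial_ju_\epsilon=\frac{\xi^\dagger_{-\epsilon}\sigma_j\xi_\epsilon}p\,J_\perp(p\tau),
\end{equation}
where $J_\parallel=z(fg'-gf')$ and $J_\perp=fg$. We regard the field as a function of $\tau$ and define the transforms
\begin{equation}
(T_rE)(p)=\int_0^\infty d\tau\,J_r(p\tau)E(\tau),\qquad r=\parallel,\perp .
\label{transf}
\end{equation}
For a complex vector $\mathbf w$ one has $\sum_\epsilon|\xi_{-\epsilon}^\dagger(\bm\sigma\cdot\mathbf w)\xi_\epsilon|^2=2|\mathbf n\times\mathbf w|^2$. Hence
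\[
\tr M^\dagger M=\frac{4e^2}{p^2}\Big(|\mathbf n\times T_\perp\mathbf E|^2+|\mathbf n\cdot T_\parallel\mathbf E|^2\Big),
\]
and the angular integration gives
\begin{equation}
\|\Op(M)\|^2_\HS=\frac{2e^2}{3\pi^2}\int d^3x\int_0^\infty dp\,
\Big(2|T_\perp\mathbf E|^2+|T_\parallel\mathbf E|^2\Big).
\label{norm}
\end{equation}

In Appendix B we show that every real integrable function $E(\tau)$ obeys
\begin{equation}
C^{-1}\|E\|_{L^2}\leq\|T_\perp E\|_{L^2}\leq C\|E\|_{L^2},\qquad
\|T_\parallel E\|_{L^2}\leq C\|E\|_{L^2},
\label{mellin}
\end{equation}
where infinite values are allowed and $C$ depends only on $k$. Applying this to each component at each $\mathbf x$, we conclude that
\begin{equation}
\|Q_A-\Pi_{\mathbf a}\|_\HS^2<\infty\quad\Longleftrightarrow\quad\int d\eta\,d^3x\,\mathbf E^2<\infty .
\label{crit}
\end{equation}
As a check, for $k=0$ one has $J_\parallel=0$ and $J_\perp=-\frac12e^{2iz}$. Half of Eq.~(\ref{norm}) is then $\frac{e^2}{12\pi}\int d^4x\,\mathbf E^2$, the familiar lowest order number of massless pairs in a uniform electric field.

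Gauge invariance now follows from Eqs.~(\ref{law}) and (\ref{cov}). A gauge transformation multiplies $S_A$ by $e^{-ie\lambda}$. The same factor maps the $out$ particle and antiparticle spaces of $\mathbf a$ onto those of $\mathbf a+\nabla\lambda$. For every $out$ wave function $\chi_f$,
\begin{equation}
\langle e^{-ie\lambda}\chi_f,\,S_{A+\partial\Lambda}\,\chi_i\rangle=\langle\chi_f,\,S_A\,\chi_i\rangle .
\end{equation}
The second quantization of $e^{-ie\lambda}$ maps one $out$ Fock space onto the other, taking vacuum to vacuum. By the uniqueness of the implementing map, all many-particle amplitudes in the two gauges agree up to one common phase. In particular, the vacuum persistence probability, the particle number and its distribution over the spectrum of $d_{\mathbf a}$ are gauge invariant. This proves (III).

There is little freedom in this choice. For fields obeying Eq.~(\ref{action}), any $out$ projector with a finite particle number differs from $\Pi_{\mathbf a}$ by a HS operator. Our choice also has the expected property that a static magnetic field, with the initial state $P_{\mathbf a}(\eta)$, creates no pairs.

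We return to the BD $out$ states. If $Q_A-\Pi_0$ is HS, then $N(K)$ is bounded, and Eq.~(\ref{rate}) forces $\mathbf a=0$. If $\mathbf a=0$, then $\Pi_{\mathbf a}=\Pi_0$ and Eq.~(\ref{crit}) applies. This proves (II).

Thus the spatial part of the prescription of Ref.~\citen{nic} is necessary for the BD $S$-matrix to exist, while $A_0$ need not vanish. The prescription alone is not sufficient. If $A_0=0$ and $\mathbf A=\tau^\gamma\mathbf b(\mathbf x)$ near $\eta=0$, with $\mathbf b\neq0$, the $S$-matrix exists exactly for $\gamma>\frac12$. The critical decay rate is therefore $e^{-Ht/2}$. For $\frac12<\gamma<1$ the $S$-matrix exists although $F_{0i}$ diverges on the boundary.

We can also decide whether a preferred gauge helps. The function $\hat\lambda=i\mathbf q\cdot\hat{\mathbf a}/q^2$ is integrable by the Cauchy-Schwarz inequality. So $\lambda$ is the boundary value of an allowed gauge function, and it removes the longitudinal part of $\mathbf a$. With $\mathbf B=\nabla\times\mathbf a$,
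\begin{equation}
\min_{\rm gauges}\;\lim_{K\to\infty}\frac{N(K)}K=\kappa e^2\int d^3q\,\frac{|\hat{\mathbf B}(\mathbf q)|^2}{q^2},
\end{equation}
and the minimum is attained exactly when $\nabla\cdot\mathbf a=0$. The Coulomb gauge minimizes the divergence, but for $\mathbf B\neq0$ it does not remove it. A gauge in which the BD $S$-matrix exists can be found if and only if $\mathbf B=0$ and Eq.~(\ref{action}) holds.

\section*{6. Conclusions and open questions}

We have found the exact conditions for external field amplitudes in the expanding dS space to define an $S$-matrix. For square integrable electric fields, the Fock representations of the final states are labeled one-to-one by the vector potential at future infinity. The gauge dependence of Refs.~\citen{nic,nf} arises because a gauge transformation changes this label while the BD $out$ states are kept fixed. With the $out$ vacuum $\Pi_{\mathbf a}$, the particle number is finite and all probabilities are gauge invariant.

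For the quantized electromagnetic field, Ref.~\citen{nic} asked whether there is a photon propagator $\Delta_{\mu\nu'}$ which vanishes when one point goes to $\eta=0$. A short argument shows that there is none. In any gauge, taking the curl of $\Delta_{ij'}$ at both points must give the magnetic field correlator. By conformal invariance, this correlator in the BD vacuum has its flat space form. For $\eta>\eta'$ and $r=|\mathbf x-\mathbf x'|\neq\eta-\eta'$,
\begin{align}
\langle\mathbf B(\eta,\mathbf x)\cdot\mathbf B(\eta',\mathbf x')\rangle
&=\int\frac{d^3q}{(2\pi)^3}\;q\,e^{-iq(\eta-\eta')+i\mathbf q\cdot(\mathbf x-\mathbf x')}\nonumber\\
&=\frac{3(\eta-\eta')^2+r^2}{\pi^2\,[(\eta-\eta')^2-r^2]^3}.
\end{align}
Suppose that for some $\eta'<0$ the components $\Delta_{ij'}$ tended to zero on an open set of $(\mathbf x,\mathbf x')$, locally uniformly or just as distributions. Their spatial derivatives would then tend to zero as distributions. But the expression above has a nonzero limit at every point off the light cone. This agrees with the presence of a dimension one late time operator in the Maxwell field.\cite{bgls}

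Our theorems assume fields which are switched on at a finite time and are square integrable in space. We have not fixed the overall phase of the $S$-matrix, and we have not treated photon loops. Since the magnetic field always fluctuates on the boundary, the condition $\mathbf a=0$ is not available in the interacting theory. Whether the $out$ states of Sec.~5 can be extended to an operator valued $\mathbf a$ remains open.

\appendix

\section{}

We prove Eqs.~(\ref{est1}) and (\ref{est2}). The use of divided differences for functions of operators goes back to Daletskii and Krein and to Birman and Solomyak.\cite{bs} We write
\[
\Phi[s,r]=\frac{\Phi(s)-\Phi(r)}{s-r},\qquad
\Phi[s,r',r]=\frac{\Phi[s,r]-\Phi[r',r]}{s-r'},
\]
with the limits understood at coinciding arguments. Let $\langle s\rangle=|s|$ in the general case, and $\langle s\rangle=1+|s|$ when $\Phi$ vanishes on $[-1,1]$. In both cases $|\Phi^{(n)}(s)|\leq C\langle s\rangle^{-n}$. For $r,r'\neq0$ we claim that
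\begin{align}
|\partial_s^n\Phi[s,r]|&\leq C\langle r\rangle^{-1}\langle s\rangle^{-n},&& n\leq3,\nonumber\\
|\partial_s^n\Phi[s,r',r]|&\leq C\langle r\rangle^{-1}\langle r'\rangle^{-1}\langle s\rangle^{-n},&& n\leq2 .
\label{dd}
\end{align}
If $|s-r|\leq\langle r\rangle/2$, the first bound follows from $\Phi[s,r]=\int_0^1du\,\Phi'(r+u(s-r))$, since all weights on the segment are comparable. Otherwise $|s-r|\geq\max(\langle r\rangle/2,\langle s\rangle/3)$, and it follows from the Leibniz rule. The same argument applied to $\Phi[\cdot,r]$ gives the second bound.

Put $W=e\,\bm\sigma\cdot\mathbf b(\mathbf x)$ and $\pi_\epsilon=\frac12(1+\epsilon\,\bm\sigma\cdot\mathbf n)$. For a numerical vector $\mathbf p$, let
\[
d_{\mathbf b,\mathbf p}=e^{-i\mathbf p\cdot\mathbf x}d_{\mathbf b}\,e^{i\mathbf p\cdot\mathbf x}=\bm\sigma\cdot\mathbf p+d_{\mathbf b}.
\]
We first show that
\begin{equation}
\Phi(d_{\mathbf b})-\Phi(d_0)=\Op(F),\qquad
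F(\cdot,\mathbf p)=\sum_\epsilon\Phi[d_{\mathbf b,\mathbf p},\epsilon p]\,W\pi_\epsilon .
\label{kernel}
\end{equation}
Here the operator acts on the columns of $W\pi_\epsilon$, which are square integrable functions of $\mathbf x$.

Take a two-spinor $\varphi$ of helicity $\epsilon$, with $\hat\varphi$ continuous and compactly supported away from $\mathbf p=0$. Split it into orthogonal pieces $\varphi_l$ supported in shells $p_l\leq p<p_l+\delta$. Then
\[
\big(\Phi(d_{\mathbf b})-\Phi(\epsilon p_l)\big)\varphi_l=\Phi[d_{\mathbf b},\epsilon p_l]\,\big(W+d_0-\epsilon p_l\big)\varphi_l .
\]
Both $(d_0-\epsilon p_l)\varphi_l$ and $(\Phi(d_0)-\Phi(\epsilon p_l))\varphi_l$ are $O(\delta\|\varphi_l\|_{L^2})$. There are $O(1/\delta)$ shells, so these terms sum to $O(\delta^{1/2})$. In the remaining term, write $W\varphi_l$ as an integral of the $L^2$ functions $We^{i\mathbf p\cdot\mathbf x}\hat\varphi(\mathbf p)$. By Eq.~(\ref{dd}), $\Phi[\cdot,r]$ is continuous in $r\neq0$ in the supremum norm. The limit $\delta\to0$ thus gives Eq.~(\ref{kernel}) on a dense set.

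Now insert $\sum_{\epsilon'}\pi_{\epsilon'}=1$ to the left of $W$, and use
\[
(d_{\mathbf b,\mathbf p}-\epsilon'p)\,\pi_{\epsilon'}W\pi_\epsilon=d_{\mathbf b}(\pi_{\epsilon'}W\pi_\epsilon).
\]
This gives
\begin{equation}
F=\sum_{\epsilon,\epsilon'}\Phi[\epsilon'p,\epsilon p]\,\pi_{\epsilon'}W\pi_\epsilon
+\sum_{\epsilon,\epsilon'}\Phi[d_{\mathbf b,\mathbf p},\epsilon'p,\epsilon p]\;d_{\mathbf b}(\pi_{\epsilon'}W\pi_\epsilon).
\label{second}
\end{equation}
Differentiating $\Phi(\bm\sigma\cdot\mathbf p)=\sum_\epsilon\Phi(\epsilon p)\pi_\epsilon$ shows that the first sum is $e\,b_j\partial_j\Phi(\bm\sigma\cdot\mathbf p)$. The second sum is therefore the symbol of $R(\mathbf b)$. By Eq.~(\ref{dd}), its $L^2$ norm in $\mathbf x$ is at most $Cp^{-2}$. It is also at most $Cp^{-1}$, because this bound holds for $F$ and for the first sum. Since $\min(p^{-1},p^{-2})$ is square integrable in three dimensions, Eq.~(\ref{est1}) follows.

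For Eq.~(\ref{est2}), let $X$, $X'$ be self-adjoint with a bounded difference. A bounded function $\Psi$ satisfies
\begin{equation}
\|\Psi(X)-\Psi(X')\|_\op\leq C\big(\|\Psi'\|_{L^2}+\|\Psi''\|_{L^2}\big)\|X-X'\|_\op .
\label{lip}
\end{equation}
This standard bound follows from $\|e^{iuX}-e^{iuX'}\|_\op\leq|u|\,\|X-X'\|_\op$, since the two norms control the $L^1$ norm of the Fourier transform of $\Psi'$.

Let $\Phi$ vanish on $[-1,1]$. Taking $\Psi=\Phi$ gives the operator norm bound in Eq.~(\ref{est2}). For $\Psi(s)=\Phi[s,\epsilon'p,\epsilon p]$, the supremum and the two norms in Eq.~(\ref{lip}) are at most $C(1+p)^{-2}$, by Eq.~(\ref{dd}). Also, the map $\mathbf b\mapsto d_{\mathbf b}(\pi_{\epsilon'}W\pi_\epsilon)$ is Lipschitz from bounded sets of $W^{2,2}$ to $L^2$. Hence the second sum in Eq.~(\ref{second}) changes by at most $C(1+p)^{-2}\|\mathbf b-\mathbf b'\|$ in $L^2$ when $\mathbf b$ is replaced by $\mathbf b'$. Squaring and integrating over $\mathbf p$ completes the proof.

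\section{}

We prove Eq.~(\ref{mellin}). The function $J_\parallel$ is a matrix element of $z\mathcal P'(z)$, so $|J_\parallel|\leq C/(1+z)$. The unitary substitution $E(\tau)\to\tau^{-1}E(1/\tau)$ turns the kernel $1/(1+p\tau)$ into $1/(p+\tau)$. The latter has norm $\pi$ on $L^2(0,\infty)$ by Hilbert's inequality. This proves the bound on $T_\parallel$.

We compare $T_\perp$ with the transform $T_0$ whose kernel is $J_0(z)=-\frac12e^{2iz}$. For real integrable $E$, Plancherel's theorem gives
\begin{equation}
\|T_0E\|^2_{L^2}=\frac\pi8\,\|E\|^2_{L^2},
\label{planch}
\end{equation}
whether the two sides are finite or infinite. In terms of Macdonald functions,
\[
J_\perp(z)=-\tfrac12\,\omega(-iz),\qquad \omega(y)=\frac{2y}\pi K_{\nu_+}(y)K_{\nu_-}(y).
\]
The function $\omega$ is analytic for $\mathrm{Re}\,y>0$, and is bounded and continuous for $\mathrm{Re}\,y\geq0$, $y\neq0$. Formula 6.576.4 of Ref.~\citen{gr} gives, for $\mathrm{Re}\,\zeta>0$,
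\[
\int_0^\infty dy\,y^\zeta K_{\nu_+}K_{\nu_-}
=\frac{2^{\zeta-2}}{\Gamma(1+\zeta)}\,
\Gamma\big(\tfrac\zeta2\big)\Gamma\big(1+\tfrac\zeta2\big)
\Gamma\big(\tfrac{1+\zeta}2+ik\big)\Gamma\big(\tfrac{1+\zeta}2-ik\big).
\]
By the duplication formula, the Mellin transform of $\omega$ is
\begin{equation}
\int_0^\infty dy\,y^{\zeta-1}\omega(y)=2^{-\zeta}\Gamma(\zeta)\,\varrho(\zeta),\qquad
\varrho(\zeta)=\frac{\Gamma(\frac{1+\zeta}2+ik)\,\Gamma(\frac{1+\zeta}2-ik)}{\Gamma(\frac{1+\zeta}2)^2}.
\end{equation}
The factor $2^{-\zeta}\Gamma(\zeta)$ is the Mellin transform of $e^{-2y}$.

The functions $\varrho^{\pm1}-1$ are analytic for $\mathrm{Re}\,\zeta>-1$. By Stirling's formula they are $O(1/|\zeta|)$ at infinity in the strip $-\frac12\leq\mathrm{Re}\,\zeta\leq1$. Plancherel's theorem on the two edges of the strip shows that their inverse Mellin transforms $\ell_\pm$ satisfy $\int|\ell_\pm|^2(u^{-1}+u^2)\,du/u<\infty$. By the Cauchy-Schwarz inequality,
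\begin{equation}
\int_0^\infty\frac{du}u\,(1+u^{1/2})\,|\ell_\pm(u)|<\infty .
\label{ell}
\end{equation}
Define
\[
(\mathcal C_\pm F)(y)=F(y)+\int_0^\infty\frac{du}u\,\ell_\pm(u)F(y/u).
\]
By Eq.~(\ref{ell}), these operators are bounded both in the supremum norm and on $L^2(0,\infty)$.

Comparing Mellin transforms on $\mathrm{Re}\,\zeta=\frac12$ gives $\omega=\mathcal C_+e^{-2y}$ and $e^{-2y}=\mathcal C_-\omega$ for $y>0$. Both identities extend to $\mathrm{Re}\,y>0$ by analyticity, and to $y=-iz$ by dominated convergence. Thus $J_\perp=\mathcal C_+J_0$ and $J_0=\mathcal C_-J_\perp$. For integrable $E$, Fubini's theorem then gives
\[
T_\perp E=\mathcal C_+T_0E,\qquad T_0E=\mathcal C_-T_\perp E .
\]
Together with Eq.~(\ref{planch}), this proves both bounds on $T_\perp$.

\end{document}
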